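\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{Probably Intersecting Families and Edge-Isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\pow}{\mathcal P}
\newcommand{\prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ner}{[n]^{(r)}}
\newcommand{\nr}{[n]^{(\ge r)}}
\newcommand{\nrr}{[n]^{(\ge r+1)}}

\begin{document}
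\maketitle

\begin{abstract}
Katona, Katona and Katona asked which family of $N$ subsets of $[n]$ is most likely to become intersecting when each member is kept independently with probability $p$. Russell showed that one may take all sets of size greater than some $r$, together with a family $\F$ of $r$-sets. We prove that, for fixed $p$, large $n$ and $n\ge2r+6$, the family $\F$ must be an exact solution of the edge-isoperimetric problem in the Johnson graph. The bound $2r+6$ is best possible: when $n=2r+5$, a large optimal $\F$ essentially maximizes the mean size of an intersection instead.

When $r/n$ tends to a limit in $(0,1/2)$, we also determine, to within a polynomial factor, how small $p$ may be for the isoperimetric description to hold. It follows that there need be no family maximizing the number of intersecting subfamilies of all orders at once. This answers a question of Russell.
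\end{abstract}

\section{Introduction}\label{intro}

A family of sets is \emph{intersecting} if any two of its members meet. No family of more than $2^{n-1}$ subsets of $[n]=\{1,\ldots,n\}$ is intersecting, but a random part of it may be. Given $\A\subset\pow[n]$ and $p\in(0,1)$, form $\A_p$ by keeping each member of $\A$ independently with probability $p$.

\begin{problem}[Katona, Katona and Katona \cite{kkk}]\label{prob}
Given $n$, $p$ and $N>2^{n-1}$, which families $\A\subset\pow[n]$ of order $N$ maximize $\prob(\A_p\text{ is intersecting})$?
\end{problem}

We call these families \emph{optimal}. Throughout the paper we write
$$N=\sum_{j>r}\binom nj+m,\qquad 0\le m\le\binom nr .$$
A family of order $N$ is \emph{layered} if it equals $\nrr\cup\F$ for some $\F\subset\ner$. We then call $\F$, which has $m$ members, its \emph{partial layer}.

The problem was solved in \cite{kkk} for $N$ slightly above $2^{n-1}$. Russell \cite{russell} proved that some optimal family is layered, and showed that its partial layer may be taken to be left-compressed. Russell and Walters \cite{rw} showed that, unless $N$ is close to $2^{n-1}$, his compressions give a strict improvement on every family that is not layered. They also proved that when $r=2$ and $n\ge21$ the partial layer must be a graph with as many pairs of adjacent edges as possible. (The uniform version of the problem was studied by Das and Sudakov \cite{ds}.)

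What should the partial layer be for larger $r$? Call two $r$-sets \emph{adjacent} if they share $r-1$ points; this defines the Johnson graph. Let $e(\F)$ be the number of adjacent pairs in $\F$, and call $\F\subset\ner$ \emph{isoperimetric} if no subfamily of $\ner$ of the same order has more. Equivalently, $\F$ minimizes the edge-boundary $r(n-r)|\F|-2e(\F)$. Finding these families is the Kleitman--West problem. It was solved for $r=2$ by Ahlswede and Katona \cite{ak}. For fixed $r$, Das, Gan and Sudakov \cite{dgs} found the maximum when $m=O(n)$, and Zeng \cite{zeng} found it asymptotically for all $m$. We shall prove the following.

\begin{theorem}\label{tmain}
Let $n$ be sufficiently large and let $n^{-1/4}\le p<1$. Suppose that $r\ge2$ and $n\ge2r+6$. Then, for every $m$, every optimal family is layered and its partial layer is isoperimetric.
\end{theorem}

This covers all but a proportion $O(n^{-1/2})$ of the values of $N$. It shows that a solution of Problem~\ref{prob} for a single fixed $p$ would contain an exact solution of the Kleitman--West problem in this range. Conversely, it identifies the optimal family whenever the isoperimetric family is unique up to isomorphism; Corollary~\ref{explicit} gives examples in each of these layers.

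The bound $2r+6$ cannot be lowered, because a different extremal problem governs the next case. Let $\iota(\F)$ be the mean of $|A\cap B|$ over pairs of distinct $A,B\in\F$.

\begin{theorem}\label{todd}
For each $p\in(0,1)$ there is $c>0$ such that the following holds when $n=2r+5$ is sufficiently large. If $m\ge2^{0.6n}$, then the partial layer $\F$ of any optimal family satisfies
$$\iota(\F)\ge\max\{\iota(\F'):\F'\subset\ner,\ |\F'|=m\}-e^{-cn}.$$
Moreover, for some $m$ no optimal family has an isoperimetric partial layer.
\end{theorem}

Further from the middle of the cube, $p$ may be much smaller. Let $\Delta_k=\sum_{j\ge k}\binom{n-k}j$, the number of sets of size at least $k$ that miss a given $k$-set.

\begin{theorem}\label{tsmall}
\emph{(i)} The conclusion of Theorem~\ref{tmain} holds whenever $r\ge5$ and $p\Delta_k\ge1$ for some $k\ge r+7\log_2n$.

\emph{(ii)} For each $\alpha\in(0,1/2)$ there are $c,C>0$ such that, for large $n$ and $r=\lfloor\alpha n\rfloor$, the conclusion of Theorem~\ref{tmain} holds if $p\ge n^C/\Delta_r$. If instead $p\le c/\Delta_r$, then for some $m$ no optimal family has an isoperimetric partial layer.
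\end{theorem}

Russell \cite{russell} asked whether, for each $N$, a single family maximizes the number of intersecting subfamilies of every order, and the question is repeated in \cite{rw}. Theorem~\ref{tsmall} gives a negative answer for all large $n$ (Corollary~\ref{nosim}).

As in \cite{rw}, we sort intersecting subfamilies by the $r$-sets they contain. The difficulty is to show that adjacent pairs outweigh all other pairs and all triples put together. In \S\ref{comp} we use Russell's compressions to reduce this to a bound on one ratio. In \S\ref{main} we bound that ratio by a container argument and prove Theorem~\ref{tmain}. When $n$ is odd, a typical intersecting family favours one point of $[n]$, and this rewards a pair of $r$-sets in proportion to the size of its intersection. In \S\ref{odd} we show that this effect dominates when $n=2r+5$. Theorem~\ref{tsmall} is proved in \S\ref{small}, and \S\ref{end} describes what remains open.

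We write $S^{(r)}$ and $S^{(\ge r)}$ for the families of subsets of $S$ of size $r$ and of size at least $r$, and $A^c$ for $[n]-A$. Following \cite{russell}, we denote unions by juxtaposition, so that $Q12=Q\cup\{1,2\}$. The family of all supersets of members of $\G$ is $\G^\uparrow$. We often use the inequality $\log(1+p)\ge p/2$.

\section{Compressions}\label{comp}

In this section $r\ge2$ and $n\ge2r+2$. Put $\lambda=p/(1-p)$. Give an intersecting family $\B$ the weight $\lambda^{|\B|}$, and let $Z(\A)$ be the total weight of the intersecting subfamilies of $\A$. Since $\prob(\A_p\text{ is intersecting})=(1-p)^{|\A|}Z(\A)$, our task is to maximize $Z$.

We use two maps $C$ on $\pow[n]$. The \emph{$ij$-compression} replaces $j$ by $i$ in each set containing $j$ but not $i$. For a point $v$ and an involution $f$ of $[n]$ fixing $v$ (possibly the identity), the \emph{$(v,f)$-compression} sends each $A$ with $v\notin A$ to $vf(A)$; this is Russell's $(U,v,f)$-compression. Both maps fix all other sets. In either case we put
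$$\C\A=\{CA:A\in\A\}\cup\{A\in\A:CA\in\A\}.$$

\begin{lemma}[Russell \cite{russell}]\label{lrussell}
For $\A\subset\pow[n]$ and either kind of compression, $\C\A$ has at least as many intersecting subfamilies of each order as $\A$. Some sequence of $(v,f)$-compressions makes $\A$ layered.
\end{lemma}

The next lemma is essentially due to Russell and Walters \cite{rw}. They state it for subfamilies of a fixed order, so we give the short argument.

\begin{lemma}\label{llayer}
Every optimal family is layered.
\end{lemma}

\begin{proof}
If not, Lemma~\ref{lrussell} gives an optimal $\A$ and a $(v,f)$-compression with $\C\A$ layered and $\C\A\ne\A$. Take $A\in\A-\C\A$. Then $|A|\le r$, so $Y=(vA)^c$ has size greater than $r$. Thus $Y$ and $vf(Y)$ both lie in $\C\A$, and hence in $\A$.

Partition $\pow[n]$ into blocks $\{B,vf(B)\}$ with $v\notin B$. The compression does not change the number of intersecting pairs inside a block. By Lemma~\ref{lrussell}, applied to the part of $\A$ in two blocks, it does not decrease the number between those blocks. Between the blocks of $A$ and $Y$ this number increases: $A$ meets $vf(Y)$ exactly when $vf(A)$ meets $Y$, while $A$ misses $Y$ and $vf(A)$ meets $vf(Y)$. So $Z(\C\A)>Z(\A)$, a contradiction.
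\end{proof}

Let $\B$ be a random intersecting subfamily of $\nr$, chosen with probability proportional to its weight. Write $\G^\perp$ for the family of sets in $\nr$ meeting every member of $\G$, and put
$$z(\G)=\prob(\B\subset\G^\perp)=Z(\G^\perp)/Z(\nr).$$
If $\G\subset\nr$ is intersecting, then its members belong to $\G^\perp$ and meet everything there. Hence $\prob(\G\subset\B)=p^{|\G|}z(\G)$.

\begin{lemma}\label{lz}
If $\G'\subset\C(\G^\uparrow)$ for a compression of either kind, then $z(\G)\le z(\G')$.
\end{lemma}

\begin{proof}
It suffices, by Lemma~\ref{lrussell}, to check that if every member of $\X$ meets every member of $\X'$ then the same holds for $\C\X$ and $\C\X'$. Indeed, this gives $\C(\G^\perp)\subset\G'^\perp$. For $ij$-compressions the fact is standard. For a $(v,f)$-compression, suppose that $A\in\C\X$ and $B\in\C\X'$ are disjoint, say with $v\notin B$. Then $B,vf(B)\in\X'$. So $A\notin\X$, and $A=vf(A')$ with $v\notin A'\in\X$. But now $A'$ misses $vf(B)$.
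\end{proof}

Fix an $(r-2)$-set $Q\subset[n]-[4]$, and define
$$\G_0=\{Q12,Q13\},\quad X=Q234,\quad \G_1=\G_0\cup\{X\},\quad \eps=z(\G_1)/z(\G_0).$$

\begin{lemma}\label{lone}
If $\G\subset\ner$ is a non-adjacent pair or a triple, then $z(\G)\le z(\G_1)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lz} repeatedly. Given a non-adjacent pair $A,B$, the $ij$-compression with $i\in A-B$ and $j\in B-A$ increases $|A\cap B|$ by one. So we may assume that the pair is $\{Q12,Q34\}$. The $14$-compression now produces $Q13$ and keeps $Q12$. It also keeps $Q234\in\G^\uparrow$, because $Q123\in\G^\uparrow$.

A triple may be left-compressed, after which it is isomorphic to $\G_0\cup\{Q23\}$ or $\G_0\cup\{Q14\}$. In the first case $\G_1\subset\G^\uparrow$. In the second, take $v=2$ and let $f$ exchange $1$ and $3$. This sends $Q14$ to $Q234$ and keeps $Q12$ and $Q13$.
\end{proof}

If $\A$ has partial layer $\F$, then $Z(\A)/Z(\nr)$ is the probability that $\B$ has no member in $\ner-\F$. Apply the Bonferroni inequalities. Since $\sum_{B\in\ner-\{A\}}\prob(A,B\in\B)$ is the same for every $r$-set $A$, the sum over pairs outside $\F$ differs from the sum over pairs inside $\F$ by a quantity depending only on $m$. Therefore
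\begin{equation}\label{bonf}
\frac{Z(\A)}{Z(\nr)}=c_m+\sum_{\G\in\F^{(2)}}\prob(\G\subset\B)-\theta,
\end{equation}
where $c_m$ does not depend on the choice of $\F$, and $\theta$ lies between $0$ and the sum of $\prob(\G\subset\B)$ over all triples $\G\subset\ner$.

\begin{lemma}\label{lreduce}
If $\eps\le8^{-n}$, then every optimal family is layered and its partial layer is isoperimetric.
\end{lemma}

\begin{proof}
By Lemma~\ref{lone}, the right side of \eqref{bonf} is $c_m+p^2z(\G_0)(e(\F)+\theta')$ with $|\theta'|<1/2$. As $e(\F)$ is an integer, Lemma~\ref{llayer} completes the proof.
\end{proof}

\section{Main result}\label{main}

\subsection{Background}

A small set in $\B$ is expensive, because it excludes the complements of all its supersets. To exploit this, we remove a whole cluster of small sets and count the choices that become available. The number of clusters is controlled by Sapozhenko's graph containers \cite{sap}, in a weighted form like that of Galvin \cite{galvin}. Jenssen, Malekshahian and Park \cite{jmp} prove a closely related estimate for antichains in three layers. We must also allow for prescribed sets, and for a layer just above the middle, so we give a full proof. Throughout this section $n$ is large and $p\ge n^{-1/4}$.

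\subsection{Clusters}

Let $V$ be a set of $n$ or $n-1$ points and let $1\le k<J\le k+3$. We assume that either $2J\le|V|$ (the \emph{ordinary} case) or $2J=|V|+2$ (the \emph{exceptional} case). Fix $\G\subset V^{(k)}$ with $|\G|\le3$. Let $\partial_i\HH$ be the family of $i$-subsets of $V$ containing a member of $\HH$, and let $N_i\HH=\partial_i\HH-\partial_i\G$.

An antichain $\HH$ of subsets of $V$ is \emph{admissible} if its members have sizes between $k$ and $J-1$ and contain no member of $\G$. Put
$$w(\HH)=p^{|\HH|}(1+p)^{-|N_J\HH|}.$$
Join two members of $\HH$ if some $J$-set contains both. This splits $\HH$ into \emph{components}, over which $w$ is multiplicative. A \emph{cluster} is an admissible antichain with exactly one component; in the exceptional case we also require that $|\partial_J\HH|\le\frac14\binom{|V|}J$. If $A$ belongs to a cluster $\HH$, then
\begin{equation}\label{size}
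|N_J\HH|\ge\binom{|V|-|A|-3}{J-|A|}\ge n/3,
\end{equation}
as we see by forbidding one point of $G-A$ for each $G\in\G$.

\begin{lemma}\label{lcluster}
Let $Y\in V^{(J)}$ and $n/3\le s\le n^3$. Then
$$\sum w(\HH)\exp(|N_J\HH|/n^3)\le e^{-ps/6},$$
where the sum is over clusters with $Y\in\partial_J\HH$ and $|N_J\HH|\ge s$.
\end{lemma}

In the ordinary case, splitting into components and taking $s=n/3$ shows that the lemma implies
\begin{equation}\label{all}
\sum_{\HH\text{ admissible},\ N_J\HH\subset S}w(\HH)\le\exp(|S|/n^3)\qquad\text{for all }S\subset V^{(J)}.
\end{equation}

\begin{proof}
We use induction on $J-k$. Consider the bipartite inclusion graph between $L=V^{(J-1)}$ and $R=V^{(J)}$. Vertices of $L$ have degree $d=|V|-J+1\ge(n-1)/2$, vertices of $R$ have degree $J\le d+1$, and there are no $4$-cycles. Write $\Gamma$ for neighbourhoods and $d_B(y)$ for $|\Gamma(y)\cap B|$.

For $K\subset L$, let $\omega(K)$ be the sum of $p^{|\HH|}$ over admissible $\HH$ with $N_{J-1}\HH=K$. Put $\beta=(1+p)e^{1/n^3}$. Then
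\begin{equation}\label{omega}
\sum_{K\subset S}\omega(K)\le\beta^{|S|}\qquad\text{for all }S\subset L.
\end{equation}
To see this, first choose the part $\HH'$ of $\HH$ below $L$. The remaining members contribute at most $(1+p)^{|S|-|N_{J-1}\HH'|}$. Now apply \eqref{all} for $J-1$, or note that $\HH'$ is empty if $J=k+1$.

Let $\HH$ be a cluster in our sum. Put $K=N_{J-1}\HH$, $G=\Gamma(K)$ and $g=|G|$. Then $N_J\HH=G-\partial_J\G$, so
\begin{equation}\label{loss}
g\ge|N_J\HH|\ge g-\min(3|K|,n^3).
\end{equation}
Call a family \emph{$b$-linked} if it is connected when sets at Hamming distance at most $b$ are joined. Every member of $\HH$ is within distance $2$ of $K$ and vice versa, so $K\cup\{Y\}$ is $10$-linked. A graph of maximum degree $D$ has at most $(eD)^a$ connected sets of order $a$ through a given vertex. Hence, for fixed $b$, there are $n^{O(a)}$ $b$-linked families of order at most $a$ containing $Y$.

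For all $S\subset L$ and $F\subset G$, the number $e(S,F)$ of edges between $S$ and $F$ satisfies
\begin{equation}\label{expand}
e(S,F)^2\le(1-1/n)d^2|S||F|.
\end{equation}
In the ordinary case this holds because $J\le d-1$. In the exceptional case $|V|=2d$. The squared singular values of the inclusion matrix are then $d^2+d$ on the constants and at most $d^2-d$ elsewhere. Since $|F|\le|R|/4$, this gives $\sum_{x\in L}d_F(x)^2\le(d^2-d/2)|F|$, and \eqref{expand} follows by Cauchy--Schwarz.

Let $B=\{x\in L:\Gamma(x)\subset G\}\supset K$ and $t=g-|B|$. Applying \eqref{expand} to $B$ and $G$ gives $t\ge g/n$.

\medskip\noindent\emph{Small clusters.} Suppose that $g\le n^6$. Write $|K|=\binom xd$ with $x\ge d$ real. Since $|K|\le g$, we have $x\le d+7$. Lov\'asz's form of the Kruskal--Katona theorem \cite{lovasz}, applied to complements, gives $g\ge\binom x{d-1}\ge d|K|/8$. So $|K|=O(g/n)$. By \eqref{omega} and \eqref{loss}, the clusters with this value of $g$ contribute at most
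$$n^{O(g/n)}(1+p)^{-g/2}\le e^{-pg/5}.$$

\medskip\noindent\emph{Large clusters.} Now fix $g>n^6$ and $t$, and put $\psi=n^{2/3}$. We have
$$\sum_{y\in G}(d+1-d_B(y))=g+dt=O(nt).$$
Thus only $O(t)$ vertices $y\in G$ have $d_B(y)<d/2$, and $e(L-B,G)=O(nt)$. We approximate $B$ and $G$ in three steps.

First, put each vertex of $G$ in a set $T_0$ independently with probability $n^{-5/3}$. Let $T_1=\Gamma(T_0)-B$ and $F_0=\Gamma(\Gamma(T_0)-T_1)\subset G$. A vertex $y$ with $d_B(y)\ge d/2$ is joined through $B$ to at least $d(d-1)/2$ vertices of $G$, so it lies outside $F_0$ with probability at most $1/n$. By Markov's inequality we can fix $T_0$ with $|T_0|+|T_1|=O(t/\psi)$ and $|G-F_0|=O(t)$.

Secondly, start from $F_0$. While some $x\in B$ has more than $\psi$ neighbours outside the current set, add those neighbours and record $x$ in $T_2$. We obtain $F_1\subset G$, and $|T_2|=O(t/\psi)$. Let $S_1$ consist of the vertices of $L$ with at most $\psi$ neighbours outside $F_1$. Then $B\subset S_1$ and $|S_1-B|\le e(L-B,G)/(d-\psi)=O(t)$.

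Thirdly, start from $S_1$. While some $y\in R-G$ has more than $\psi$ neighbours in the current set, delete them and record $y$ in $T_3$. We obtain $S\supset B$, and $|T_3|=O(t/\psi)$. Put $F=F_1\cup\{y\in R:d_S(y)>\psi\}$, so that $F\subset G$.

The sets $T_i$ determine $S$ and $F$. Each vertex of $T=\bigcup T_i$ is within distance $3$ of $K$. Each vertex of $K$ has a neighbour in $F_1$, so is within distance $3$ of $T$. Therefore $T\cup\{Y\}$ is $16$-linked, and there are only $n^{O(t/\psi)}$ possible pairs $(S,F)$.

An edge from $S$ to $R-F$ has an end in $S-B$ or in $G-F$, and each such end lies in at most $\psi$ of these edges. So $e(S,R-F)=O(t\psi)$. Also $e(S,F)\le d(|S|+|F|)/2$ by \eqref{expand}. As there are $d|S|$ edges leaving $S$, it follows that
$$|S|\le|F|+O(tn^{-1/3}).$$

Fix $(S,F)$ and put $\eta=p/\log^2n$. If $|F|\le g-\eta t$, then $|S|\le g-\eta t/2$, so the relevant values of $\omega(K)$ sum to at most $\beta^{g-\eta t/2}$. Otherwise $G-F$ consists of fewer than $\eta t$ of the $O(t\psi)$ vertices of $\Gamma(S)-F$. There are then $e^{o(pt)}$ choices for $G$, each determining $B$, and so the sum is at most $e^{o(pt)}\beta^{g-t}$. In both cases it is at most $\beta^ge^{-p\eta t/4}$. By \eqref{loss}, the clusters with these values of $g$ and $t$ contribute at most
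$$\exp\big(O(t\log n/\psi)-p\eta t/4+3g/n^3\big)\le\exp(-gn^{-1.6}).$$
Summing over $t$ gives at most $\exp(-g/n^2)$.

The whole sum is thus at most $n^6e^{-ps/5}+\sum_{g>n^6}\exp(-g/n^2)\le e^{-ps/6}$.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Take $V=[n]$, $k=r$, $J=r+3\le n/2$ and $\G=\G_0$. Condition on $\B\subset\G_0^\perp$, so that $X\in\B$ with probability $p\eps$. The sets of $\G_0^\uparrow$ meet all of $\G_0^\perp$ and may be ignored. Thus we regard $\B$ as a random intersecting subfamily of $\mathcal Q=\G_0^\perp-\G_0^\uparrow$, chosen according to weight.

The minimal members of $\B$ of size less than $J$ form an admissible antichain. We claim that a given cluster $\HH$ is one of its components with probability at most $w(\HH)$.

Suppose that $\HH$ is a component. Let $\D$ consist of the sets in $\mathcal Q\cap\HH^\uparrow$ of size at most $J$, and let $\B'=\B-\D$. Then $\D$ is intersecting, its $J$-sets form $N_J\HH$, and each $D\in\D$ meets every member of $\B'$. So does $D^c$. Indeed, if $A\in\B$ is properly contained in $D$, then any minimal member of $\B$ inside $A$ shares a $J$-set with a member of $\HH$. It therefore lies in $\HH$, and so $A\in\D$.

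The families $\B$ that give a particular $\B'$ contain $\HH$, so they have total weight at most
$$\lambda^{|\B'|}(1+\lambda)^{|\D|}p^{|\HH|}.$$
On the other hand, we may extend $\B'$ as follows. For each $D\in\D$ with $|D|<J$ we may add $D^c$, and for each $D\in N_J\HH$ we may add at most one of $D$ and $D^c$. All these sets lie in $\mathcal Q$. Two added complements meet, because $J\le n/2$ and $\D$ is intersecting. An added $J$-set $D$ misses $E^c$, where $E\in\D$, only if $D=E$. So every extension is intersecting, and it determines $\B'$. Since $1+2\lambda=(1+\lambda)(1+p)$, the extensions have total weight
$$\lambda^{|\B'|}(1+\lambda)^{|\D|}(1+p)^{|N_J\HH|}.$$
Summing over $\B'$ proves the claim.

Fix a $J$-set $Y\supset X$. If $X\in\B$, some component $\HH$ has a member inside $X$. Then $Y\in\partial_J\HH$, and $|N_J\HH|\ge n^2/9$ by \eqref{size}. Lemma~\ref{lcluster} gives $p\eps\le\exp(-pn^2/54)$. Hence $\eps\le8^{-n}$, and Lemma~\ref{lreduce} applies.
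\end{proof}

\begin{corollary}\label{explicit}
Under the hypotheses of Theorem~\ref{tmain}, let $\F$ be one of the following families, or its complement in $\ner$:
\begin{itemize}
\item all the $r$-sets containing $1$;
\item any $m'$ of the $r$-sets containing $[r-1]$, where $r+2\le m'\le n-r+1$.
\end{itemize}
Then $\nrr\cup\F$ is the unique optimal family of its order, up to permutations of $[n]$.
\end{corollary}

\begin{proof}
Complementation preserves the edge-boundary, so it is enough to show that the listed families are the only isoperimetric ones of their orders. Those of the second kind are, up to isomorphism, the only cliques of order at least $r+2$ in the Johnson graph.

For the first kind, the eigenvalue bound says that $m$ sets have edge-boundary at least $nm(1-m/\binom nr)$. Equality holds exactly when the indicator function has the form $\sum_{v\in A}c_v$. For a non-constant indicator of this form, the $c_v$ take two values differing by $1$. One of these values is taken only once, as otherwise the sum would take three values. So the family consists of all $r$-sets containing, or all $r$-sets avoiding, some point. Only the former has the right order.
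\end{proof}

\section{The case $n=2r+5$}\label{odd}

In this section $p$ is fixed, $n=2h+1$ and $r=h-2$. Implicit constants may depend on $p$. Let $\B$ be the random family of \S\ref{comp}, and let $\mathcal M$ be the family of its minimal members of size at most $h$.

Any intersecting antichain with sizes between $r$ and $h$ can occur as $\mathcal M$. To recover $\B$, we consider each $A\notin\mathcal M$ with $|A|\le h$. We may freely add $A$ if $A\in\mathcal M^\uparrow$, and $A^c$ otherwise. Hence $\mathcal M$ has probability proportional to $p^{|\mathcal M|}$.

\subsection{The favoured point}

The \emph{odd graph} has vertex set $[n]^{(h)}$, with disjoint sets joined. It has $M=\binom nh$ vertices, is regular of degree $d=h+1$, and has no $4$-cycles. The family $I=\partial_h\mathcal M$ is independent in it. So is the \emph{star} $\Sigma_v$ of all $h$-sets containing $v$, which has $M_0=hM/n$ members.

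Fix a sufficiently small $\delta=\delta(p)>0$. Let $\Phi_v$ be the event that at most $\delta M$ members of $\Sigma_v$ have a neighbour in $I$, or equivalently miss some member of $\mathcal M$. Call an event \emph{negligible} if its probability is $\exp(-\Omega(n^3))$. The next lemma is related to results of Balogh, Garcia, Li and Wagner \cite{bglw} and of Li \cite{li} on typical uniform intersecting families.

\begin{lemma}\label{lphase}
Outside a negligible event, exactly one of the events $\Phi_v$ occurs.
\end{lemma}

\begin{proof}
Within this proof, $e(S)$ and $\nu(S)$ denote the number of edges and the matching number of the subgraph of the odd graph induced by $S$. We first show that
\begin{equation}\label{cont}
\prob(I\subset S)\le(1+p)^{|S|-M_0}\exp\big(-p^2\nu(S)/4+M/n^3\big).
\end{equation}
The subfamilies of a star show that $\sum p^{|\mathcal M|}\ge(1+p)^{M_0}$. Fix the part $\HH$ of $\mathcal M$ below level $h$, with $\partial_h\HH\subset S$. Add each member of $S-\partial_h\HH$ to $\partial_h\HH$ independently with probability $p/(1+p)$. The result is independent with probability at most $(1-p^2/4)^{\nu(S)}$. So $\HH$ accounts for at most $w(\HH)(1+p)^{|S|}(1-p^2/4)^{\nu(S)}$ of the sum of $p^{|\mathcal M|}$ over the event $I\subset S$. Now \eqref{all}, with $J=h$ and $\G=\emptyset$, gives \eqref{cont}.

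Suppose that $S$ induces maximum degree at most $2\psi$, where $\psi=n^{2/3}$. Then $e(S)\le4\psi\nu(S)$ and $|S|\le M/2+e(S)/d$. Hence, by \eqref{cont}, for any $y\ge M/n^2$ we have either $\prob(I\subset S)\le e^{-y}$ or
\begin{equation}\label{heavy}
|S|\ge M_0-O(y)\quad\text{and}\quad\nu(S)=O(y+M/n).
\end{equation}

We produce such sets by a procedure of Kleitman--Winston type \cite{kw}. To \emph{prune} a set $S_0\supset I$ at level $\psi$, repeatedly find a vertex of $I$ with more than $\psi$ neighbours in the current set, record it, and delete those neighbours. When none is left, delete all vertices that still have more than $\psi$ neighbours in the current set. The result contains $I$, induces maximum degree at most $\psi$, and is determined by $S_0$ and the recorded vertices.

First prune $[n]^{(h)}$ at level $\psi$ to obtain $S_1$. At most $M/\psi$ vertices are recorded, so there are $\exp(O(M\log n/\psi))$ possible outcomes. Outside a negligible event, therefore, $S_1$ satisfies \eqref{heavy} with $y=Mn^{-0.6}$. Call an edge \emph{bad} if both or neither of its ends lie in $S_1$. The number of bad edges is
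$$2e(S_1)+d(M/2-|S_1|)=O(Mn^{0.4}).$$
In particular, only $O(Mn^{-0.6})$ vertices outside $S_1$ have fewer than $d/2$ neighbours in $S_1$.

We next find a slightly larger set with a shorter description. Put each vertex in $T$ independently with probability $q=n^{-5/3}$. For a vertex $x$, the number of paths $xx'x''$ with $x'\in S_1$ and $x''\in T$ is binomial with mean $qh\,d_{S_1}(x)$. Let $S'$ consist of those $x$ for which this number is at most $qhd/4$. The set $S'$ is determined by $T$, $T\cap S_1$ and the bad edges meeting $T$.

By Chernoff's inequality, a vertex of $S_1$ lies outside $S'$ with probability $\exp(-\Omega(n^{1/3}))$. The same bound holds for the probability that a vertex with at least $d/2$ neighbours in $S_1$ lies in $S'$. So we can fix $T$ such that $|S'-S_1|=O(Mn^{-0.6})$, while $|T|$, $|S_1-S'|$ and the number of bad edges meeting $T$ are all $O(Mn^{-1.26})$.

Now prune $S'\cup S_1$ at level $2\psi$ to obtain $S_2$. Each recorded vertex lies in $S_1$, so it deletes more than $\psi$ vertices of $S'-S_1$. Hence $O(Mn^{-1.26})$ vertices are recorded, and there are $\exp(O(Mn^{-1.26}\log n))$ possibilities for $S_2$ in all. Taking $y=Mn^{-1.2}$ in \eqref{heavy}, we see that outside a negligible event
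$$|S_2|\ge M_0-o(M/n)\quad\text{and}\quad e(S_2)=o(M).$$

Write $a=|S_2|/M=1/2+o(1)$, and let $W$ be the mean square distance of the indicator of $S_2$ from the affine functions. The odd graph has eigenvalues $(-1)^i(d-i)$ for $0\le i\le h$, and the eigenspaces with $i\le1$ span the affine functions. Thus
$$2e(S_2)/M\ge da^2-(d-1)(a-a^2)+2W=a(na-h)+2W,$$
and so $W=o(1)$. Filmus \cite{filmus} proved that, when $h/n\to1/2$, a subset of $[n]^{(h)}$ with $W=o(1)$ differs in $o(M)$ members from the empty set, a star, or the complement of one of these. The complement of a star induces a perfect matching. So $S_2$ is close to a star, and $|I-\Sigma_v|=o(M)$ for some $v$.

There are $e^{o(M)}$ choices for such a set $I-\Sigma_v$. If $\Phi_v$ fails, that choice confines $I$ to a set of size $M_0-\delta M+o(M)$. By \eqref{cont}, this is negligible.

Finally, each vertex outside $\Sigma_v$ has $h$ neighbours in $\Sigma_v$, so $\Phi_v$ implies that $|I-\Sigma_v|\le2\delta M$. If $\Phi_u$ and $\Phi_v$ both occur with $u\ne v$, then all but $4\delta M$ members of $I$ lie in $\Sigma_u\cap\Sigma_v$, which has size at most $M/4$. For small $\delta$ this too is negligible, by \eqref{cont} and a union bound over the exceptional members.
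\end{proof}

\subsection{Pairs and triples}

For a family $\K$, put $\pi(\K)=p^{|\K|}(1+p)^{-|\partial_h\K|}$, where the shadow is taken in $[n]$.

\begin{lemma}\label{lpairs}
If $\G\subset\ner$ is a pair or a triple, then
$$\prob(\G\subset\B)=\frac{\pi(\G)}n\Big(\big|\textstyle\bigcap\G\big|+O(e^{-pn/20})\Big).$$
\end{lemma}

\begin{proof}
Since $\pi(\G)=e^{-O(n^2)}$, negligible events are absorbed by the error term. Put $\xi=e^{-pn/18}$. By Lemma~\ref{lphase} and symmetry, it suffices to show that $\prob(\G\subset\mathcal M\mid\Phi_v)$ is $\exp(-\Omega(n^3))$ if $v\notin\bigcap\G$, and is $(1+O(n^2\xi))\pi(\G)$ otherwise. We condition on $\Phi_v$ from now on.

Let $\D=\mathcal M-\Sigma_v$. A member of $\Sigma_v$ is \emph{blocked} by $D\in\D$ if it contains $D$ or misses $D$. Summing over the unblocked sets shows that $\D$ has probability proportional to $p^{|\D|}(1+p)^{-b}$, where $b$ is the number of blocked sets. Deleting members of $\D$ preserves $\Phi_v$.

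Split $\D$ into $\D^+$, whose members contain $v$, and $\D^-$, whose members do not. We form components in $V=[n]-\{v\}$, at first with no prescribed sets. For $\D^+$ we remove $v$ from each member and take $(k,J)=(h-3,h-1)$. For $\D^-$ we take $(k,J)=(h-2,h+1)$, which is the exceptional case. If $\HH\subset\D^-$, then $\partial_J\HH$ consists of the complements of the sets in $\Sigma_v$ that miss a member of $\HH$. So, by $\Phi_v$, the components of $\D^-$ are clusters.

A set that misses one member of $\D$ cannot contain another, since $\D$ is intersecting. Hence deleting a component $\HH$ of $\D^-$ unblocks the $|\partial_J\HH|$ sets just described, and $\HH$ occurs as a component with probability at most $w(\HH)$. If some $A\in\G$ avoids $v$, then \eqref{size} and Lemma~\ref{lcluster} now show that $A\in\D$ is negligible.

Suppose then that $v\in\bigcap\G$. If a component $\HH$ of $\D^-$ blocks $Y\in\Sigma_v$, then $\partial_J\HH$ contains either $Y^c$ or every $J$-subset of $V$ containing $Y-\{v\}$. So the possible components of $\D^-$ blocking $Y$ have total $w$-weight at most $2\xi$. It follows that, for any $\K$,
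\begin{equation}\label{plus}
\prob(\K\text{ is a union of components of }\D^+)\le\pi(\K)\exp(2\xi|\partial_h\K|).
\end{equation}
Indeed, delete $\K$ together with all components $\HH_i$ of $\D^-$ that block a member of $\partial_h\K$. This multiplies the probability of $\D$ by at least $(\pi(\K)\prod w(\HH_i))^{-1}$, and we sum over the choices of the $\HH_i$.

By \eqref{plus} and Lemma~\ref{lcluster}, each member of $\Sigma_v$ is blocked with probability $O(\xi)$. So with probability $1-O(n^2\xi)$ nothing in $\partial_h\G$ is blocked. In that case no member of $\D$ contains or misses a member of $\G$. We may therefore add $\G$ to $\D$, which preserves $\Phi_v$ and multiplies the probability by $\pi(\G)$. This proves the lower bound.

Conversely, suppose that $\G\subset\D$. Let $\HH_1,\HH_2,\ldots$ be the components of $\D^+-\G$ that block a member of $\partial_h\G$. Then $\K=\G\cup\bigcup\HH_i$ is a union of components of $\D^+$. After removing $v$, the $\HH_i$ are clusters with $\G$ prescribed. With $w$ and $N_J$ defined accordingly,
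$$\pi(\K)=\pi(\G)\prod w(\HH_i),\qquad|\partial_h\K|=|\partial_h\G|+\sum|N_J\HH_i|.$$
Sum \eqref{plus} over the choices of the $\HH_i$, using Lemma~\ref{lcluster} and $2\xi\le n^{-3}$. We obtain the upper bound $\pi(\G)\exp(O(n^2\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{todd}]
Optimal families are layered by Lemma~\ref{llayer}. Let $\rho=p(1+p)^{-\binom{h+3}2}$. For a pair $\G=\{A,B\}$ we have $\pi(\G)=\rho^2$ if $|A-B|\ge3$, and $\pi(\G)\le2^{h+2}\rho^2$ always. For a triple, $\pi(\G)\le2^{O(n)}\rho^3$. Only $O(n^4m)$ pairs in $\F$ have $|A-B|\le2$. So \eqref{bonf} and Lemma~\ref{lpairs} give
$$\frac{Z(\A)}{Z(\nr)}=c_m+\frac{\rho^2}n\binom m2\Big(\iota(\F)+O\big(e^{-pn/20}+n^52^h/m\big)\Big),$$
which proves the first assertion.

For the second, take $t=\lfloor n/100\rfloor$ and $m=\binom{n-2t}{r-t}=2^{0.98n+o(n)}$. The $r$-sets containing $t$ given points and avoiding $t$ others form a family of order $m$ with edge-boundary at most $n^2m/100$.

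Let $\F$ be the partial layer of an optimal family, and let $v$ lie in $(\frac12+x_v)m$ of its members. Then $\sum x_v=O(1)$ and $\iota(\F)=n/4+\sum x_v^2+O(1)$. Write $\log2-\kappa(x)$ for the entropy of a bit with mean $\frac12+x$, so that
$$\kappa(x)=\sum_{i\ge1}\frac{(2x)^{2i}}{2i(2i-1)}\le4x^2\log2.$$
Define $a>0$ by $\kappa(a)=(\log2)/50$; then $a\ge0.07$.

If $0<a'<a$, then more than $m$ of the $r$-sets have exactly $\lfloor(\frac12+a')h\rfloor$ points in $[h]$. By Cauchy--Schwarz, any $m$ of them have mean intersection at least $n/4+(a'^2-o(1))n$. The first assertion therefore gives $\sum x_v^2\ge(a^2-o(1))n$. Subadditivity of entropy gives $\sum\kappa(x_v)\le(\kappa(a)+o(1))n$. Since $\kappa(x)$ is an increasing, strictly convex function of $x^2$, we must have $|x_v|=a+o(1)$ for all but $o(n)$ points $v$.

Exchanging $u$ and $v$ produces at least $m|x_u-x_v|$ boundary edges. Writing $\bar x$ for the mean of the $x_v$, we conclude that $\F$ has edge-boundary at least
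$$m\sum_{u<v}|x_u-x_v|\ge\frac{mn}2\sum_v|x_v-\bar x|\ge(0.035-o(1))n^2m.$$
So $\F$ is not isoperimetric.
\end{proof}

\section{Small probabilities}\label{small}

\subsection{Compressions in place of containers}

For small $p$ we bound $\eps$ in another way. The point is that a $(v,f)$-compression turns one constraint $A$ into the two constraints $vA$ and $vf(A)$.

\begin{proof}[Proof of Theorem~\ref{tsmall}(i)]
The hypothesis implies that $n\ge2k$, so $n\ge16$. Put $\ell=\lceil3\log_2n\rceil$, $R=[n]-Q1234$ and $u=|R|=n-r-2$. Fix $s\in Q$. In this proof all probabilities are conditional on $\B\subset\G_1^\perp$. For $K\in R^{(j)}$, let $a_j$ be the probability that $sK$ meets every member of $\B$. This is non-decreasing in $j$.

Let $Y$ be a $j$-set avoiding $s$, where $j\le u$. Apply Lemma~\ref{lz} to $\G_1\cup\{Y\}$, with $v=s$ and $f(Y)=K$. Every member of $\G_1$ contains $s$, so we obtain
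\begin{equation}\label{marg}
\prob(Y\in\B)\le pa_j.
\end{equation}

Now let $r\le j\le u-\ell$, and consider the sets $W=1K'$ with $K'\in R^{(j+\ell)}$. Call $W$ \emph{open} if every member of $\B$ that misses $W$ contains $X$. Equivalently, every member of $\B$ meets $xW$ for all $x\in X$. We claim that $W$ is open with probability at least $a_j$.

Write $\HH(K,T)=\G_1\cup\{xK:x\in T\}$. If $T\subset Q$, $v\in R-K$, and $f$ moves only points of $Q$, then Lemma~\ref{lz} gives
$$z(\HH(K,T))\le z(\HH(vK,T\cup f(T))).$$
In $\ell$ steps we can thus pass from $\HH(K,\{s\})$ to $\HH(K',Q)$, where $K$ is a $j$-subset of $K'$. Finally take $v=1$, and let $f$ exchange $2,3,4$ with three points of $Q$. This keeps $\G_1$, since $f(X)=X$, and leads to $\HH(W,X)$. The claim follows.

Fix $\B_0=\B-\{X\}^\uparrow$, which determines the open sets. The families $\B$ giving $\B_0$ have total weight $\lambda^{|\B_0|}(1+\lambda)^{2^{n-r-1}}$. Choose any family $\V$ of open sets and extend $\B_0\cup\V$ as follows. For each $T\supset X$ with $T^c\notin\V$, we may add $T^c$ if it contains a member of $\V$, and we may add $T$ otherwise.

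The supersets of members of $\V$ used here contain $1$, and they meet every member of $\B_0$ by openness. The added sets $T$ contain $X$ and meet every member of $\V$. So each extension is an intersecting subfamily of $\G_0^\perp$, and it determines $\B_0$ and $\V$. These extensions have total weight $p^{|\V|}\lambda^{|\B_0|}(1+\lambda)^{2^{n-r-1}}$.

Summing over $\V$ and $\B_0$ gives $1/\eps\ge\mathbb E(1+p)^{\omega}$, where $\omega$ is the number of open sets. By Jensen's inequality, and as $\binom{2\ell}\ell\ge n^3$,
$$\log(1/\eps)\ge\frac p2\binom u{j+\ell}a_j\ge\frac{pn^3}2\binom{u-2\ell}ja_j.$$
Hence $\log(1/\eps)\ge n^2\Lambda/2$, where $\Lambda=p\sum_{j=r}^{u-2\ell}\binom{u-2\ell}ja_j$.

Put $i=r+1+2\ell\le k-1$. If $|K|=i$, then $(sK)^c$ has $u-2\ell$ points, so \eqref{marg} and a union bound give $\Lambda\ge1-a_i$. Monotonicity gives $\Lambda\ge p\Delta_{i+1}a_i\ge a_i$. Therefore $\Lambda\ge1/2$ and $\eps\le e^{-n^2/4}\le8^{-n}$. Now apply Lemma~\ref{lreduce}.
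\end{proof}

\subsection{Failure below the threshold}

For still smaller $p$, pairs at any bounded distance matter about as much as adjacent pairs. Our example uses the fact, familiar from the complete intersection theorem \cite{akh}, that the largest families of given diameter need not consist of all supersets of one set.

\begin{proof}[Proof of Theorem~\ref{tsmall}(ii)]
If $a\le n$ and $a-b=\Omega(n)$, then changing $a$ or $b$ by one changes $\sum_{i\ge b}\binom ai$ by a bounded factor. This follows from Pascal's identity and the equation $\binom a{b-1}=\binom ab\frac b{a-b+1}$. So $\Delta_k\ge n^{-C}\Delta_r$ for $k=r+\lceil7\log_2n\rceil$, and the first assertion follows from (i).

For the second it is enough to treat sequences with $p\Delta\to0$, where $\Delta=\Delta_r$. Fix an integer $j$ with $j\alpha>1-\alpha$, and $\delta>0$ with
\begin{equation}\label{delta}
1+\delta<\min\left(\frac{j\alpha}{1-\alpha},\ \frac{j(1-\alpha)}{\alpha+(j-1)(1-\alpha)}\right).
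\end{equation}
Put $m_0=\binom{n-r+j}j$ and $m=\lfloor(1+\delta)m_0\rfloor$. For $|U|=r-j+2i$, where $0\le i\le j$, call $\{A\in\ner:|A\triangle U|=j\}$ a \emph{sphere of type $i$}. A sphere of type $0$ has $m_0$ members and $m_0j(n-r)/2$ adjacent pairs. A sphere of type $1$ has $(j\alpha/(1-\alpha)+o(1))m_0>m$ members.

Let $\F$ be the partial layer of an optimal family $\A$. We show first that all but $o(m^2)$ of its pairs have $|A-B|=j$. Define $z'$ as we defined $z$, but with $\nrr$ in place of $\nr$. Then
$$Z(\A)=Z(\nrr)\sum_{\G\subset\F\text{ intersecting}}\lambda^{|\G|}z'(\G).$$
The terms with $|\G|\le1$ depend only on $m$. Those with $|\G|\ge3$ sum to $O(\lambda^3m^3)=o(\lambda^2p\Delta)$, since $\Delta$ is exponentially large.

In the random family defining $z'$, each set occurs with probability between $p(1-p\Delta)$ and $p$, and each pair with probability at most $p^2$. Let $D_i$ be the number of sets in $\nrr$ missing a given $(r+i)$-set. The Bonferroni inequalities give
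$$z'(\{A,B\})=1-2pD_0+pD_{|A-B|}+o(p\Delta).$$
Compare $\F$ with $m$ sets from a sphere of type $1$, which is intersecting. It follows that $D_{|A-B|}$ has mean at least $D_j-o(\Delta)$ over the pairs in $\F$. Now $D_0\le\Delta$, $D_j=\Omega(\Delta)$ and $D_{i+1}\le D_i/2$. So we need only show that $o(m^2)$ pairs have $|A-B|<j$.

Consider the subgraph of the cube induced by the $n^{O(1)}$ sets within Hamming distance $2j$ of $\F$. Any subgraph of the cube with $b$ vertices has a vertex of degree at most $\log_2b$. We can therefore orient our subgraph with out-degrees $O(\log n)$ and in-degrees at most $n$, so its adjacency matrix has norm $O(\sqrt{n\log n})$. Counting walks of length $2i$ shows that $O(m(n\log n)^i)$ pairs in $\F$ have $|A-B|=i$. For $i<j$ this is $o(m^2)$, as required.

Next we show that almost all of $\F$ lies in one sphere. Choose $A_0\in\F$ such that $\F'=\{A\in\F:|A-A_0|=j\}$ has $m-o(m)$ members. Let $U$ be the set of points lying in more than half of these. For uniformly random $A\in\F'$, put $x_v=\prob(v\in A\triangle U)\le1/2$. As $\F'$ has bounded diameter, its mean Hamming distance is $2j+o(1)$, and so
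\begin{equation}\label{var}
\sum x_v(1-x_v)=j+o(1).
\end{equation}
The set $T=\{v:x_v>1/\sqrt{\log n}\}$ has size $O(\sqrt{\log n})$. Hence only $O(2^{|T|}n^{j-1})=o(m)$ sets $A$ have $|(A\triangle U)-T|<j$, and $\sum_{v\notin T}x_v\ge j-o(1)$. Together with \eqref{var}, this forces $\sum_{v\in T}x_v=o(1)$ and $\mathbb E|A\triangle U|=j+o(1)$. Thus all but $o(m)$ members of $\F$ have $|A\triangle U|=j$.

This sphere has more than $m_0$ members, so it has type $i\ge1$. Each of its members has at most
$$ir+(j-i)(n-r)\le r+(j-1)(n-r)$$
neighbours in it. Let $\X$ be the part of $\F$ outside the sphere. There are $O(m)$ adjacent pairs between $\X$ and $\F-\X$, since a set at bounded distance from $U$ has only $O(1)$ neighbours closer to $U$.

Let $e^*$ be the number of adjacent pairs in an isoperimetric family of order $m$, so that $e^*\ge m_0j(n-r)/2$. If $\X\ne\emptyset$, then since $m^2<\binom nr$ we can use random permutations to find $\lfloor m/|\X|\rfloor$ disjoint copies of $\X$. Hence $e(\X)=o(e^*)$. By \eqref{delta},
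$$e(\F)\le\tfrac12m\big(r+(j-1)(n-r)\big)+o(e^*)<e^*.$$
So $\F$ is not isoperimetric.
\end{proof}

\begin{corollary}\label{nosim}
For every sufficiently large $n$ there is an $N$ such that no family of $N$ subsets of $[n]$ maximizes the number of intersecting subfamilies of every order.
\end{corollary}

\begin{proof}
Such a family would be optimal for every $p$. This is impossible for the value of $N$ given by Theorem~\ref{tsmall}(ii) with, say, $\alpha=2/5$.
\end{proof}

\section{Concluding remarks}\label{end}

Our results do not solve Problem~\ref{prob} completely. We have not solved the Kleitman--West problem, and when it has several non-isomorphic solutions Theorem~\ref{tmain} does not choose between them. The dependence on $p$ behind Corollary~\ref{nosim} uses an exponentially small probability, which suggests the following.

\begin{question}
Fix $p,p'\in(0,1)$, and let $n$ be large with $n\ge2r+6$. Is there, for every $m$, a family that is optimal for both $p$ and $p'$?
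\end{question}

We have also not determined the partial layer when $n\le2r+4$. The favoured point of \S\ref{odd} comes from the odd graph, so Theorem~\ref{todd} leaves room for a better bound when $n$ is even.

\begin{question}
Does the conclusion of Theorem~\ref{tmain} hold for fixed $p$ and large $n=2r+4$?
\end{question}

\end{document}
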